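\documentclass[12pt,leqno,a4paper]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[margin=1.4in]{geometry}
\usepackage{booktabs}

\newcommand{\FF}{{\mathbb{F}}}
\newcommand{\QQ}{{\mathbb{Q}}}

\newcommand{\fA}{{\mathfrak{A}}}
\newcommand{\fS}{{\mathfrak{S}}}

\newcommand{\Irr}{{\operatorname{Irr}}}
\newcommand{\PSL}{{\operatorname{L}}}
\newcommand{\PSU}{{\operatorname{U}}}
\newcommand{\SU}{{\operatorname{SU}}}
\newcommand{\GU}{{\operatorname{GU}}}
\newcommand{\Sz}{{\operatorname{Sz}}}
\newcommand{\diag}{{\operatorname{diag}}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{qst}[thm]{Question}

\begin{document}

\title[Zeros of $S$-characters and few conjugacy classes]{Zeros of
  $S$-characters of groups\\ with few conjugacy classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

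\begin{abstract}
Breuer, Joswig and Malle showed that the alternating group $\fA_8$ has a
non-trivial $S$-character without zeros of prime power order, and that no other
group with at most 14 conjugacy classes has one. Their proof is a computer
enumeration of lattice points for each of these groups. We give a short proof by
hand. The example is a signed sum of three permutation characters. Its
minimality reduces to simple groups, where it follows from averaging over cosets
and a few congruences.
\end{abstract}

\keywords{$S$-characters, zeros of characters, permutation characters, number of
  conjugacy classes}

\subjclass[2010]{20C15, 20E45, 20B05}


\maketitle

\pagestyle{myheadings}

\section{Introduction}   \label{sec:intro}

Let $G$ be a finite group. Following Zhmud' \cite{Zh}, a virtual character
$\psi$ of $G$ is called an \emph{$S$-character} if its values are non-negative
real numbers and $[\psi,1_G]=1$. It is \emph{ordinary} if it is afforded by a
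representation. The motivating examples are the transitive permutation
characters and the characters $|\chi|^2$ with $\chi\in\Irr(G)$.

Zhmud' proved that $1_G$ is the only $S$-character without zeros. For the two
families just mentioned a zero can be found among the elements of prime power
order, by theorems of Fein, Kantor and Schacher \cite{FKS} and of Malle, Navarro
and Olsson \cite{MNO}. Serre \cite{Se} asked whether every finite group $G$ has
the following property, in which the identity counts as an element of prime
power order:
\begin{enumerate}
\item[(Z)] every $S$-character $\psi\ne1_G$, ordinary or not, vanishes on an
  element of prime power order.
\end{enumerate}
Breuer, Joswig and Malle \cite[Thm~1 and \S4]{BJM} gave a negative answer and
located the first counterexample.

\begin{thm}[Breuer--Joswig--Malle]   \label{thm}
  The group $\fA_8$, which has $14$ conjugacy classes, has a non-trivial
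  ordinary $S$-character with no zero of prime power order. Every other finite
  group with at most $14$ conjugacy classes satisfies {\rm(Z)}.
\end{thm}

The proof in \cite{BJM} runs through the classification of the groups with at
most 14 classes \cite{VLVL85,VLVL86,VS07}, a list of about 350 groups. For each
of them a computer searches the lattice points of a simplex, defined over a real
number field by the character table.

The proof given here needs neither a computer nor any character values from
tables. We show that (Z) is inherited by group extensions, so of the
classification we use only the socles of its almost simple entries
(Theorem~\ref{thm:list}). The groups $\PSL_2(q)$ are treated all at once, and in
two further groups all elements have prime power order. Apart from $\fA_8$ this
leaves six groups, each of which is settled by one congruence. For these eight
groups we take element orders and the class data of Table~\ref{tab:classes} from
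the ATLAS \cite{Atl}.
\medskip

Section~\ref{sec:avg} contains three lemmas on averages of character values. In
Section~\ref{sec:ext} we deal with extensions, solvable groups and $\PSL_2(q)$.
In Section~\ref{sec:res} we construct the character of $\fA_8$, treat the six
groups and deduce Theorem~\ref{thm}.

\section{Averages of non-negative characters}   \label{sec:avg}

We call a virtual character $\psi$ of $G$ \emph{admissible} if its values are
non-negative real numbers and it has no zero of prime power order. Restrictions
of $\psi$ to subgroups are then admissible as well. Property (Z) says that $1_G$
is the only admissible $S$-character. For $X\subseteq G$ we write
\[
  E(X):=\sum_{g\in X}\bigl(\psi(g)-1\bigr).
\]
Thus an admissible $\psi$ is an $S$-character if and only if $E(G)=0$. We will
also use the standard congruence of algebraic integers
\begin{equation}   \label{eq:frob}
  \psi(g)^p\equiv\psi(g^p)\pmod p\qquad\text{for $g\in G$ and $p$ a prime}.
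\end{equation}

The first lemma is Burnside's argument, in the form used by Zhmud'
\cite[Thm~1]{Zh}; see also \cite[\S4.2]{Se}.

\begin{lem}   \label{lem:amgm}
  Let $\psi$ be admissible, and let $X\subseteq G$ be a subset which along with
  any $g$ contains all generators of $\langle g\rangle$. If $\psi$ has no zero
  in $X$ then $E(X)\ge0$, with equality only if $\psi=1$ on $X$. In particular,
  an $S$-character without zeros is trivial, and $G$ satisfies {\rm(Z)} if all
  its elements have prime power order.
\end{lem}

\begin{proof}
A Galois automorphism of $\QQ(e^{2\pi i/|G|})$ sends $\psi(g)$ to $\psi(g^k)$
for some fixed $k$ prime to $|G|$, and $g\mapsto g^k$ permutes $X$. So the
positive algebraic integer $\prod_{g\in X}\psi(g)$ is rational, and hence at
least~$1$. Now compare the arithmetic and geometric means.
\end{proof}

The second lemma is also found in \cite[\S3]{BJM}.

\begin{lem}   \label{lem:coset}
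  Let $\psi$ be admissible and $N\unlhd G$. Then
  \[
    \widetilde\psi(gN):=\frac1{|N|}\sum_{n\in N}\psi(gn)
  \]
  defines an admissible virtual character of $G/N$. If $\psi$ is an
  $S$-character, so is $\widetilde\psi$.
\end{lem}

\begin{proof}
The element $|N|^{-1}\sum_{n\in N}n$ projects any $G$-module onto its submodule
of $N$-fixed points. So averaging turns the character of the former into that of
the latter, and $\widetilde\psi$ is a virtual character. It is non-negative and
has the same mean as $\psi$. If $gN$ has $p$-power order then it contains the
$p$-part of $g$, whence $\widetilde\psi(gN)>0$.
\end{proof}

\begin{lem}   \label{lem:sing}
  Let $p$ be a prime, let $X$ be the set of elements of $G$ of order divisible
  by $p$, and assume that all elements of $G\setminus X$ have prime power order.
  Then an admissible $S$-character $\psi$ with $E(X)\ge0$ is trivial.
\end{lem}

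\begin{proof}
We have $E(G\setminus X)=-E(X)\le0$, so $\psi=1$ on $G\setminus X$ by
Lemma~\ref{lem:amgm}. For $g\in G$ and $q=|G|_p$ we get
$\psi(g)^q\equiv\psi(g^q)=1\pmod p$ from \eqref{eq:frob}. Thus $\psi$ has no
zeros, and Lemma~\ref{lem:amgm} applies again.
\end{proof}

\section{Extensions and solvable groups}   \label{sec:ext}

Passing to $G/N$ and then to $N$ is the method used in \cite[\S3]{BJM} for
ordinary $S$-characters of solvable groups. Combined with \eqref{eq:frob}, it
works for all $S$-characters and all extensions.

\begin{prop}   \label{prop:ext}
  Let $N\unlhd G$. If $N$ and $G/N$ satisfy {\rm(Z)}, then so does $G$. Hence a
  finite group satisfies {\rm(Z)} if all its non-abelian composition factors do.
  In particular, solvable groups satisfy {\rm(Z)}.
\end{prop}

\begin{proof}
Let $\psi$ be an admissible $S$-character of $G$. By Lemma~\ref{lem:coset} and
(Z) for $G/N$, it has mean $1$ on every coset of $N$. So $\psi_H$ is an
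admissible $S$-character whenever $N\le H\le G$. In particular $\psi_N=1_N$.

Suppose that $\psi\ne1_G$. Among the zeros of $\psi$ choose $g$ such that the
order $m$ of $gN$ is minimal. Then $m>1$. Let $p$ be a prime dividing $m$ and
set $H:=\langle g^p\rangle N$. By minimality $\psi_H$ has no zeros, so it is
trivial by Lemma~\ref{lem:amgm}. Now \eqref{eq:frob} gives
$0=\psi(g)^p\equiv\psi(g^p)=1\pmod p$, a contradiction.

The other assertions follow by induction, since groups of prime order satisfy
(Z) by Lemma~\ref{lem:amgm}.
\end{proof}

\begin{prop}   \label{prop:part}
  If $G$ is a union of solvable subgroups $H_1,\ldots,H_r$ with pairwise trivial
  intersections, then $G$ satisfies {\rm(Z)}. In particular, $\PSL_2(q)$
  satisfies {\rm(Z)} for all prime powers $q$.
\end{prop}

\begin{proof}
Let $\psi$ be an admissible $S$-character of $G$, and let $N\unlhd H\le G$ with
$|H:N|$ prime. By Lemma~\ref{lem:coset}, averaging $\psi_H$ over $N$ gives an
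admissible virtual character of $H/N$. Applying Lemma~\ref{lem:amgm} to the
non-identity elements of $H/N$ we obtain $E(H\setminus N)\ge0$. Summation along
a composition series of $H_j$ yields $E(H_j\setminus\{1\})\ge0$. As $\psi(1)$ is
a positive integer, all terms on the right of
\[
  0=E(G)=E(\{1\})+\sum_{j=1}^rE(H_j\setminus\{1\})
\]
are non-negative, and so they vanish. Thus $E(H_j)=0$ for all $j$, that is,
$\psi_{H_j}$ is an admissible $S$-character. It is trivial by
Proposition~\ref{prop:ext}, whence $\psi=1_G$.

The group $\PSL_2(q)$ is partitioned by its Sylow subgroups for the defining
prime together with the conjugates of two cyclic subgroups
\cite[Satz~II.8.5]{Hu}.
\end{proof}

\section{Results}   \label{sec:res}

\subsection{The alternating group $\fA_8$}
The character below is the one of degree $953$ that was found by computer in
\cite[\S4]{BJM}. The values listed there agree with the natural permutation
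character except on $2$-elements, which suggests the following construction.

\begin{exmp}   \label{exmp:A8}
Let $G=\fA_8$, with natural permutation character $\pi$. Put
\[
  a:=(1\,2)(3\,4),\qquad w:=(1\,5\,3\,7)(2\,6\,4\,8).
\]
Then $w$ interchanges $a$ and $b:=(5\,6)(7\,8)$, so
$K:=\langle a,b\rangle\rtimes\langle w\rangle$ has order $16$. Let $P$ be a
Sylow $2$-subgroup of $G$ containing $K$, and define
\[
  \psi:=\pi+(1_K)^G-(1_P)^G.
\]
The difference $\psi-\pi$ is induced from the character $(1_K)^P-1_P$ of $P$,
which has no trivial constituent. Hence $\psi$ is a character with
$[\psi,1_G]=1$, and $\psi(g)=\pi(g)\ge0$ unless $g$ is a $2$-element. An element
whose order is a power of an odd prime fixes one of the $8$ points, so it is not
a zero of $\psi$.

It remains to evaluate $\psi$ on $2$-elements, for which we count cycle types.
In $K$, the elements $a,b$ have type $2^2$, while $ab$ and the four elements of
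$\langle a,b\rangle w^2$ have type $2^4$. The eight elements of order $4$ square
into this coset, so they have type $4^2$.

The group $P$ is conjugate to the group of even permutations in $D_8\wr C_2$.
Here $D_8\le\fS_4$ consists of the identity, three double transpositions, two
transpositions and two $4$-cycles. So $D_8\times D_8$ contains $10,9,8,4$
elements of the types $2^2,2^4,4\cdot2,4^2$. If $\sigma$ is the involution
exchanging the two factors, the cycles of $(x,y)\sigma$ are twice as long as
those of $xy$. The even permutations of this form are therefore $8$ of type
$2^4$ and $24$ of type $4^2$. With $(1_H)^G(g)=|C_G(g)|\,|g^G\cap H|/|H|$ we
find:
\[
\begin{array}{l|rrrrr}
  \text{type of $g$} & 1 & 2^2 & 2^4 & 4\cdot2 & 4^2\\
  \hline
  |C_G(g)|    & 20160 & 96 & 192 & 8 & 16\\
  |g^G\cap K| & 1 & 2 & 5 & 0 & 8\\
  |g^G\cap P| & 1 & 10 & 17 & 8 & 28\\
  \hline
  \pi(g)      & 8 & 4 & 0 & 2 & 0\\
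  (1_K)^G(g)  & 1260 & 12 & 60 & 0 & 8\\
  (1_P)^G(g)  & 315 & 15 & 51 & 1 & 7\\
  \hline
  \psi(g)     & 953 & 1 & 9 & 1 & 1
\end{array}
\]
These are all the classes of $2$-elements of $\fA_8$. So $\psi$ is a non-trivial
ordinary $S$-character with no zero of prime power order.
\end{exmp}

\subsection{Six simple groups}
In each of the following cases we bound the sum $E(X)$ of Lemma~\ref{lem:sing}
from below by an integer multiple of some $m>0$ that is larger than $-m$.

\begin{table}[ht]
\caption{Class data from \cite{Atl}. Centraliser orders are in brackets; a
  symbol such as $8AB$ denotes two mutually inverse classes.}
\label{tab:classes}
\(
\begin{array}{lcll}
  \toprule
  G & p & \text{classes of order divisible by $p$} & \text{other orders}\\
  \midrule
  \fA_7     & 3 & 3A\,(36),\ 3B\,(9),\ 6A\,(12) & 1,2,4,5,7\\
  M_{22}    & 3 & 3A\,(36),\ 6A\,(12) & 1,2,4,5,7,8,11\\[1ex]
  M_{11}    & 2 & 2A\,(48),\ 4A\,(8),\ 8AB\,(8),\ 6A\,(6) & 1,3,5,11\\
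  \PSL_3(3) & 2 & 2A\,(48),\ 4A\,(8),\ 8AB\,(8),\ 6A\,(6) & 1,3,13\\
  \PSU_3(5) & 2 & 2A\,(240),\ 4A\,(8),\ 8AB\,(8), & 1,3,5,7\\
            &   & 6A\,(12),\ 10A\,(10) & \\[1ex]
  \PSU_3(3) & 2 & 2A\,(96),\ 4AB\,(96),\ 4C\,(16), & 1,3,7\\
            &   & 8AB\,(8),\ 6A\,(12),\ 12AB\,(12) & \\
  \bottomrule
\end{array}
\)
\end{table}

\begin{prop}   \label{prop:six}
  The groups $\fA_7$, $M_{22}$, $M_{11}$, $\PSL_3(3)$, $\PSU_3(5)$ and
  $\PSU_3(3)$ satisfy {\rm(Z)}.
\end{prop}

\begin{proof}
Let $\psi$ be an admissible $S$-character of one of these groups $G$, and put
$\theta:=\psi-1_G$. Take $p$ from Table~\ref{tab:classes} and let $X$ be the
union of the classes listed there. By Lemma~\ref{lem:sing} it suffices to show
that
\[
  e:=\frac{E(X)}{|G|}=\sum_{g^G\subseteq X}\frac{\theta(g)}{|C_G(g)|}
\]
is non-negative.

As $\theta$ is real, $\theta(g)=\theta(g^{-1})$. For $g\in X$ the table shows
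that all generators of $\langle g\rangle$ are conjugate to $g$ or $g^{-1}$, so
$\theta(g)$ is a rational integer. It is at least $0$ if $g$ has prime power
order, and at least $-1$ otherwise. Write $t_n$ for the value of $\theta$ on the
class $nA$, and $t_4'$ for its value on the class $4C$ of $\PSU_3(3)$. For the
four groups with $p=2$, the congruence \eqref{eq:frob} gives
\begin{equation}   \label{eq:odd}
  t_6\equiv t_2\pmod 3,\qquad t_{10}\equiv t_2\pmod 5,\qquad
  t_{12}\equiv t_4\pmod 3,
\end{equation}
whenever these classes exist. (The cube of an element in $12A$ has centraliser
order divisible by $3$, so it lies in $4AB$.)

\smallskip
(a) Let $G=\fA_7$ or $M_{22}$, and $x\in3A$. Since $|C_G(x)|=36$ and $G$ has no
element of order $12$, there is a Klein four-group $V\le C_G(x)$. The mean of
$\psi$ on $xV$ is $1+(t_3+3t_6)/4$. By Lemma~\ref{lem:coset}, applied to
$\langle x\rangle\times V$, this is a positive integer. Hence
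$36e\ge t_3+3t_6\ge0$.

\smallskip
(b) Let $G=M_{11}$, $\PSL_3(3)$ or $\PSU_3(5)$. If $\lambda$ is a faithful
linear character of a cyclic subgroup $C$ of order $8$, then
\[
  [\theta_C,\lambda^2-\lambda]
  =\frac{\theta(1)+t_2-2t_4}8-\frac{\theta(1)-t_2}8=\frac{t_2-t_4}4,
\]
so $t_2\equiv t_4\pmod4$. For $M_{11}$ and $\PSL_3(3)$ we have
\[
  48e=t_2+6t_4+12t_8+8t_6\ \ge\ t_2+3t_4+8t_6 .
\]
The right hand side is at least $-8$. It is divisible by $4$, and by $3$ in view
of \eqref{eq:odd}, so it is non-negative. For $\PSU_3(5)$ we have
\[
  240e=t_2+30t_4+60t_8+20t_6+24t_{10}\ \ge\ t_2+15t_4+20t_6+24t_{10}.
\]
Here the right hand side is at least $-44$ and is divisible by $4$, $3$ and $5$.
Again it is non-negative.

\smallskip
(c) Let $G=\PSU_3(3)=\SU_3(3)$, written with respect to an orthonormal basis,
and let $i\in\FF_9^\times$ have order~$4$. An element of $G$ of order $4$ lies
in $4AB$ if it has a repeated eigenvalue (its centraliser is then $\GU_2(3)$),
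and in $4C$ otherwise. The matrices $\diag(M,\det M^{-1})$ with
\[
  M=\begin{pmatrix}x&0\\0&y\end{pmatrix}\quad\text{or}\quad
  M=\begin{pmatrix}0&x\\y&0\end{pmatrix},\qquad x,y\in\langle i\rangle,
\]
form a subgroup $Q$ of order $32$. Identifying $\langle i\rangle$ with the
complex fourth roots of unity, we get a linear character $\lambda:=xy$ of $Q$.
For diagonal $M$ the eigenvalues are $x,y,(xy)^{-1}$, while an antidiagonal $M$
has square $xy\cdot I$ and determinant $-xy$. So the classes met by the fibres
of $\lambda$ over $-1$ and $i$ are as follows:
\[
\begin{array}{c|ll}
  \lambda & M\text{ diagonal} & M\text{ antidiagonal}\\
  \hline
  -1 & \text{two in $2A$, two in $4AB$} & \text{four in $4C$}\\
  i  & \text{two in $4C$, two in $4AB$} & \text{four in $8AB$}
\end{array}
\]
The fibre over $-i$ consists of the inverses of the elements over $i$. Therefore
\[
  [\theta_Q,1_Q-\lambda]
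  =\frac{2(2t_2+2t_4+4t_4')+2(2t_4'+2t_4+4t_8)}{32}
  =\frac{t_2+2t_4+3t_4'+2t_8}8
\]
is an integer. Now
\begin{align*}
  96e&=t_2+2t_4+6t_4'+24t_8+8t_6+16t_{12}\\
     &\ge t_2+2t_4+3t_4'+18t_8+8t_6+16t_{12}=:D .
\end{align*}
We have just seen that $8$ divides $D$, and $3$ divides $D$ by \eqref{eq:odd}.
Moreover $D\ge-24$. Equality would require $t_2=0$ and $t_6=-1$, which
\eqref{eq:odd} excludes. So $D\ge0$.
\end{proof}

\subsection{Groups with at most 14 classes}
The following is the only part that we need of the classification by Vera
L\'opez, Vera L\'opez and Sangroniz.

\begin{thm}[{\cite{VLVL85,VLVL86,VS07}}]   \label{thm:list}
  The socle of an almost simple group with at most $14$ conjugacy classes is
  isomorphic to some $\PSL_2(q)$ or to one of
  \[
    \PSL_3(4),\ \Sz(8),\ \fA_7,\ M_{22},\ M_{11},\ \PSL_3(3),\ \PSU_3(5),\
    \PSU_3(3),\ \fA_8 .
  \]
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm}]
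The first assertion is Example~\ref{exmp:A8}. For the second, let $G$ have at
most $14$ classes and assume that it does not satisfy (Z). Note that a proper
quotient of $G$ has fewer irreducible characters, and so fewer classes,
than~$G$.

By Proposition~\ref{prop:ext} there is a chief factor $M/N\cong T^n$ of $G$,
where $T$ is a non-abelian simple group not satisfying (Z). By
Lemma~\ref{lem:amgm} some element order of $T$ is not a prime power, and $|T|$
has at least three prime divisors by Burnside's $p^aq^b$-theorem. So $T$ has at
least five different element orders. Automorphisms of $T^n$ permute the simple
factors, hence preserve the multiset of orders of the components of an element.
If $n\ge2$, the elements $(x,y,1,\ldots,1)$ would thus lie in at least
$\binom62=15$ classes of $G/N$. (This count is standard; compare
\cite[\S5]{BMT}.) So $n=1$, and $A:=G/C_G(M/N)$ is almost simple with socle $T$
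and has at most $14$ classes.

We now apply Theorem~\ref{thm:list}. Proposition~\ref{prop:part} excludes
$T=\PSL_2(q)$. The element orders of $\PSL_3(4)$ are $1,2,3,4,5,7$ and those of
$\Sz(8)$ are $1,2,4,5,7,13$ \cite{Atl}, so these two groups are excluded by
Lemma~\ref{lem:amgm}. By Proposition~\ref{prop:six} only $T=\fA_8$ remains. As
$\fS_8$ has $22$ classes, $A\cong\fA_8$. This group already has $14$ classes, so
it is not a proper quotient of $G$, and $G\cong\fA_8$.
\end{proof}

\section{Concluding remarks}

Propositions~\ref{prop:ext} and~\ref{prop:part} make no assumption on the number
of classes. The first answers the question in \cite[\S5]{BJM} on virtual
$S$-characters of solvable groups: if non-trivial, they too have a zero of prime
power order. It also accounts for the fact that all the counterexamples
tabulated in \cite{BJM} have a composition factor which is itself a
counterexample.

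Three of the six groups in Proposition~\ref{prop:six} are linear or unitary
groups of dimension three. Since $\fA_8\cong\PSL_4(2)$, dimension three is the
only one in which an analogue of Proposition~\ref{prop:part} for all $q$ could
be expected next.

\begin{qst}
  Do $\PSL_3(q)$ and $\PSU_3(q)$ satisfy (Z) for all prime powers $q$?
\end{qst}

\end{document}
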